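\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[a4paper]{geometry}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\theoremstyle{definition}
\newtheorem{defi}{Definition}
\newtheorem{rmq}{Remark}

\newcommand{\eps}{\varepsilon}
\newcommand{\Hyp}{\mathbb{H}}
\newcommand{\Hb}{\overline{\mathbb{H}}{}^{d}}
\newcommand{\Sph}{\mathbb{S}^{d-1}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\Ad}{\mathrm{Ad}}
\newcommand{\Lie}{\mathrm{Lie}}
\newcommand{\dist}{\mathrm{dist}}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\G}{\widetilde{G}}
\newcommand{\X}{\widetilde{X}}
\newcommand{\U}{\widetilde{U}}
\newcommand{\gp}[3]{\langle #1,#2\rangle_{#3}}

\begin{document}
\title{Lyapunov spectrum of relativistic stochastic flows without moment assumptions}
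\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We obtain the Lyapunov spectrum and the stable manifolds of the flow of every Dudley process, with no integrability condition on the jumps. When growth is measured against the rapidity of the particle, the results extend to all non-elementary time-like L\'evy processes in the Poincar\'e group. In both settings the error terms are optimal.
\end{abstract}

\noindent\textbf{Keywords.} Dudley processes. Poincar\'e group. Lyapunov spectrum. Heavy tails.

\tableofcontents

\section{Introduction}

The Markovian motions of a particle in Minkowski space-time $\R^{1,d}$ whose dynamics do not depend on the observer were classified by Dudley \cite{Dud66}. The velocity $\dot\xi_t$ of such a particle is an isotropic L\'evy process in the hyperbolic space $\Hyp^d$. It is determined by a diffusion coefficient $\sigma$ and by a measure $\nu$ which governs the lengths of the jumps. Franchi and Le Jan \cite{FLJ07} carried the continuous case over to Lorentz manifolds. Bailleul \cite{Bail08}, and then Bailleul and Raugi \cite{BR10}, showed that the long-time behavior of the diffusion in $\R^{1,d}$ is encoded by a random light-like hyperplane.

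Let $d\geq2$ and $G:=PSO(1,d)$. A Dudley process lifts to a L\'evy process $\tilde g_t=(g_t,\xi_t)$ in the Poincar\'e group $\G:=G\ltimes\R^{1,d}$, which drives the flow $\varphi_t(\tilde g):=\tilde g\tilde g_t$. Under the assumption
\begin{equation}\label{moment}
\int_1^{+\infty}r\,\nu(dr)<+\infty,
\end{equation}
Tardif \cite{Tar13} proved that this flow has three Lyapunov exponents $\alpha,0,-\alpha$ and found its stable manifolds. It is also observed there that, when \eqref{moment} fails, the velocity has a limit direction and escapes faster than linearly. The flow is not treated in that case, and Oseledets' theorem does not apply to it.

Here we remove assumption \eqref{moment}, and isotropy as well. We let $g_t$ be any left L\'evy process in $G$, set $\xi_t=\int_0^tg_s(e_0)\,ds$, and call $\tilde g_t$ a \emph{time-like L\'evy process}. We only ask that it be \emph{non-elementary}, which means that it preserves no probability measure on $\Hyp^d\cup\partial\Hyp^d$. This holds for every Dudley process, and excludes degenerate cases such as the geodesic flow $g_t=\Id$. The scale on which the flow is regular is the \emph{rapidity} $r_t$, that is, the hyperbolic distance from $\dot\xi_0$ to $\dot\xi_t$.

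To state the error terms, fix a nondecreasing function $\omega:[0,\infty)\to[1,\infty)$ such that
\begin{equation}\label{test}
\int_0^{+\infty}\frac{dx}{\omega(x)^2}<+\infty,
\end{equation}
for instance $\omega(x)=(1+x)^{1/2+\delta}$ with $\delta>0$. Set
\[
\eps_t:=\log t\quad\text{for a Dudley process},\qquad
\eps_t:=\frac{\omega(\log\log t)}{\sqrt t}\;r_t\quad\text{otherwise.}
\]
Norms and distances refer to the left invariant metric \eqref{norm}. The constants in $O(\cdot)$ may depend on the trajectory and on the vectors or points considered.

\begin{thm}[Lyapunov spectrum]\label{Lyap}
Let $\tilde g_t$ be a non-elementary time-like L\'evy process. There are a constant $\alpha\in(0,+\infty]$ and random subalgebras $V_\infty^-\subset V_\infty^0$ of $\Lie(\G)$, of dimension $d$ and of codimension $d$ respectively, such that almost surely $r_t/t\to\alpha$ and, for all $\X\neq0$,
\[
\log\Vert d\varphi_t(\Id)\X\Vert=
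\begin{cases}
r_t+O(\eps_t)&\text{if }\X\notin V_\infty^0,\\
O(\eps_t)&\text{if }\X\in V_\infty^0\setminus V_\infty^-,\\
-r_t+O(\eps_t)&\text{if }\X\in V_\infty^-.
\end{cases}
\]
For every Dudley process, and also whenever $\E[\sup_{s\leq1}\sqrt{r_s}]<\infty$, the quantity $\frac1t\log\Vert d\varphi_t(\Id)\X\Vert$ tends to $\alpha$, $0$ and $-\alpha$ in the three respective cases.
\end{thm}

\begin{thm}[Stable manifolds]\label{stable}
Let $\tilde g_t$ be a non-elementary time-like L\'evy process. The path $\xi_t$ is asymptotic to a random light-like hyperplane $\mathcal H_\infty$. Let $\mathcal V_\infty^0$ be its stabilizer in $\G$ and let $\mathcal V_\infty^-:=\exp(V_\infty^-)$. Almost surely, for all $\tilde g\neq\tilde g'$, the distance $\delta_t:=\dist(\varphi_t(\tilde g),\varphi_t(\tilde g'))$ behaves as follows.
\begin{itemize}
\item If $\tilde g^{-1}\tilde g'\in\mathcal V_\infty^-$, then $\log\delta_t=-r_t+O(\eps_t)$.
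\item If $\tilde g^{-1}\tilde g'\in\mathcal V_\infty^0\setminus\mathcal V_\infty^-$, then $\liminf\delta_t>0$ and $\delta_t=O(\eps_t)$.
\item If $\tilde g^{-1}\tilde g'\notin\mathcal V_\infty^0$, then $\delta_t=2r_t+O(\eps_t)$.
\end{itemize}
\end{thm}

For a Dudley process, $r_t$ stays at bounded distance from an explicit real L\'evy process (Proposition \ref{alpha}). So even under \eqref{moment} these statements refine those of \cite{Tar13}, where the error is $o(t)$. The next result shows that neither error term, nor the order $1/2$ of the moment in Theorem \ref{Lyap}, can be improved.

\begin{thm}[Sharpness]\label{sharp}
\begin{enumerate}[a)]
\item For every Dudley process, almost surely some $\X\in V_\infty^0\setminus V_\infty^-$ satisfies
\[
\limsup_{t\to\infty}\frac{\log\Vert d\varphi_t(\Id)\X\Vert}{\log t}>0.
\]
\item There is a non-elementary time-like L\'evy process, with $\E[\sup_{s\leq1}r_s^p]<\infty$ for all $0<p<1/2$, which has the following property. For every nondecreasing $\omega\geq1$ violating \eqref{test}, with positive probability some $\X\in V_\infty^0\setminus V_\infty^-$ satisfies
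\[
\limsup_{t\to\infty}\frac{\sqrt t\,\log\Vert d\varphi_t(\Id)\X\Vert}{\omega(\log\log t)\,r_t}
=\limsup_{t\to\infty}\frac1t\log\Vert d\varphi_t(\Id)\X\Vert=+\infty.
\]
\end{enumerate}
\end{thm}

Section \ref{processes} introduces the processes and attaches a random walk to each of them. Section \ref{asympt} contains the main estimate, Proposition \ref{walk}: whatever the law of the steps, the backtracking of the walk is negligible compared to its progress. We deduce from it the asymptotic behavior of $\tilde g_t$. The three theorems are proved in Section \ref{LyapSpec}.

Flows of integrable L\'evy processes in semi-simple groups are studied by Liao \cite{Liao04}. Without moment assumptions, Gou\"ezel \cite{Gou22} obtained exponential bounds for the escape of random walks in hyperbolic spaces, and P\'eneau \cite{Pen24} obtained escape rates and limit directions for strongly irreducible proximal matrix products. Choi \cite{Choi21,Choi22} proved that a moment of order $p$ gives geodesic tracking with error $o(n^{1/2p})$, so the threshold $1/2$ already appears in that work. The squared tail in Proposition \ref{deviation} is a version of Choi's deviation inequality and of a bound of P\'eneau \cite{Pen26}. They use pivotal times, and we give a short proof by a spectral gap. These results bear on the linear part $g_t$, since the adjoint representation of $\G$ is reducible. To our knowledge the almost sure comparison of Proposition \ref{walk} and the integral test \eqref{test} are new even for the linear part.

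From \cite{Tar13} we borrow the idea of writing $\tilde g_t$ as the product of a limit frame, a boost and a remainder. The deterministic boost of parameter $\alpha t$ used there is replaced by a random one.

\section{Time-like L\'evy processes in the Poincar\'e group}\label{processes}

The letters $c,C$ denote positive constants which may change from line to line.

\subsection{Minkowski space-time and its isometries}

Let $(e_0,\dots,e_d)$ be the canonical basis of $\R^{1,d}$, let $q(\xi,\eta):=\xi^0\eta^0-\vec\xi\cdot\vec\eta$, and let $|\xi|$ be the Euclidean norm. The group $G$ is the identity component of the orthogonal group of $q$, and the product in $\G$ is $(g,\xi)(g',\xi')=(gg',\xi+g\xi')$. We identify $g$ with $(g,0)$. The stabilizer of $o:=e_0$ in $G$ is $K\simeq SO(d)$. The orbit of $o$ is $\Hyp^d$, with distance $\rho$ given by $\cosh\rho(x,y)=q(x,y)$. Set $r(x):=\rho(o,x)$, $r(g):=r(go)$ and
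\[
V_i:=e_0e_i^t+e_ie_0^t,\qquad S(r,\theta):=\exp\Big(r\sum_{i=1}^d\theta^iV_i\Big)\quad(\theta\in\Sph).
\]
Every $g\in G$ lies in $Ke^{r(g)V_1}K$, so its operator norm is $e^{r(g)}$.

The compactification $\Hb=\Hyp^d\cup\Sph$ is the set of half-lines of the closed future cone. The map $x\mapsto\bar x:=\vec x/x^0$ identifies it with the closed unit ball of $\R^d$.

We endow $\G$ with the left invariant Riemannian metric defined on $\Lie(\G)$ by
\begin{equation}\label{norm}
\left\Vert\left(\begin{pmatrix}0&b^t\\b&R\end{pmatrix},x\right)\right\Vert^2:=|b|^2+\mathrm{Tr}(R^tR)+|x|^2,
\end{equation}
and we write $|\tilde g|:=\dist(\Id,\tilde g)$. Any other left invariant Riemannian metric is bi-Lipschitz equivalent to this one. Our theorems hold for it too, except that the last case of Theorem \ref{stable} becomes $\delta_t\asymp r_t$.

\subsection{Time-like processes and Dudley processes}

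\begin{defi}
Let $g_t$ be a c\`adl\`ag process in $G$, started at $\Id$, whose increments $g_s^{-1}g_t$ are independent and stationary. Set $\dot\xi_t:=g_to$, $\xi_t:=\int_0^t\dot\xi_s\,ds$ and $r_t:=r(g_t)$. We call $\tilde g_t:=(g_t,\xi_t)$ a \emph{time-like L\'evy process}. It is \emph{non-elementary} if there is no probability measure $\eta$ on $\Hb$ such that $g_t\eta=\eta$ almost surely for every $t$. Non-elementary random walks in $G$ are defined in the same way.
\end{defi}

The lifts of \emph{Dudley processes} \cite[Proposition 1]{Tar13} are the time-like L\'evy processes for which $g_t$ has generator
\begin{align*}
\mathcal Lf(g)={}&\frac{\sigma^2}2\sum_{i=1}^d(V_i^l)^2f(g)\\
&+\int_0^{\infty}\!\!\int_{\Sph}\Big(f(gS(r,\theta))-f(g)-r\mathbf 1_{r\leq1}\sum_{i=1}^d\theta^iV_i^lf(g)\Big)d\theta\,\nu(dr).
\end{align*}
Here $V_i^l$ is the left invariant field of $V_i$ and $d\theta$ is the uniform probability. The measure $\nu$ on $(0,\infty)$ satisfies $\int\min(1,r^2)\nu(dr)<\infty$, and $(\sigma,\nu)\neq(0,0)$.

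\begin{lem}
Dudley processes are non-elementary.
\end{lem}
\begin{proof}
The law of $(g_t)$ is invariant under conjugation by $K$. So if $g_t$ preserves $\eta$, it also preserves $\int_Kk\eta\,dk$. The stabilizer of this measure is a proper subgroup of $G$ containing the maximal subgroup $K$, hence it equals $K$. Then $r_t$ vanishes identically, which forces $(\sigma,\nu)=(0,0)$.
\end{proof}

\subsection{The skeleton of a process}

Take a Poisson clock of rate $1$ independent of $(g_t)$. Let $T_0:=0$, and let $T_{j+1}$ be the infimum of the times $t>T_j$ at which the clock rings or $\rho(\dot\xi_{T_j},\dot\xi_t)>1$. By the strong Markov property $w_j:=g_{T_j}$ is a random walk, which we call the \emph{skeleton}. The variables $T_{j+1}-T_j$ are i.i.d.\ with mean in $(0,1]$. If $J(t)$ is defined by $T_{J(t)}\leq t<T_{J(t)+1}$, then almost surely
\begin{equation}\label{skeleton}
\rho(\dot\xi_t,w_{J(t)}o)\leq1,\qquad J(t)\sim t/\E[T_1].
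\end{equation}

\begin{lem}\label{skel}
The skeleton of a non-elementary process is non-elementary. If $\E[\sup_{s\leq1}\sqrt{r_s}]$ is finite, then so is $\E\sqrt{r(w_1)}$. For a Dudley process the law of $w_1$ is invariant under conjugation by $K$.
\end{lem}
\begin{proof}
The first ring $\tau$ of the clock is one of the $T_j$. If the skeleton preserves $\eta$, then $g_\tau\eta=\eta$ almost surely. Hence $g_t\eta=\eta$ almost surely for almost every $t$, and for every $t$ by right continuity. Next, $r(w_1)\leq\sup_{s\leq\tau}r_s$, so subadditivity gives $\E\sqrt{r(w_1)}\leq\E\lceil\tau\rceil\,\E[\sup_{s\leq1}\sqrt{r_s}]$. Finally, conjugating the process by an element of $K$ does not change the $T_j$.
\end{proof}

\section{Asymptotic random variables}\label{asympt}

We first study an arbitrary non-elementary random walk. We bound its backtracking (Prop.\ \ref{deviation}) and compare it to its progress (Prop.\ \ref{walk}). We then apply this to the skeleton, and obtain the behavior of $g_t$ (Prop.\ \ref{convg}) and of $\xi_t$ (Prop.\ \ref{convxi}).

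In Sections \ref{limit} and \ref{back}, $(\gamma_j)_{j\in\Z}$ are i.i.d.\ steps of a non-elementary walk. We set $w_0:=\Id$, $w_j=w_{j-1}\gamma_j$ and $p_j:=w_jo$ for all $j\in\Z$. The walk $(w_{-n})_{n\geq0}$ is also non-elementary, and it is independent of $(w_n)_{n\geq0}$.

\subsection{Gromov products and the limit direction}\label{limit}

For $z\in\Hyp^d$ and $x,y\in\Hb$ we use the following $G$-invariant form of the Gromov product:
\[
\gp xyz:=\frac12\log\frac{2q(x,z)q(y,z)}{q(x,y)}.
\]
At $z=o$ the definition gives
\begin{equation}\label{G1}
1-\bar x\cdot\bar y=2e^{-2\gp xyo},\qquad|\bar x-\bar y|\leq2e^{-\gp xyo},
\end{equation}
with equality on the right when $x,y\in\Sph$. In particular the product takes values in $[0,\infty]$. For $z,z'\in\Hyp^d$ and $x\in\Hb$ the definition also gives
\begin{align}
\gp{z'}xz+\gp zx{z'}&=\log\big(2\cosh\rho(z,z')\big),\label{G2}\\
\log\frac{q(z,x)}{q(z',x)}&=\log\big(2\cosh\rho(z,z')\big)-2\gp zx{z'}.\label{G3}
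\end{align}
We shall use that $\rho\leq\log(2\cosh\rho)\leq\rho+1$ and that $z\mapsto\log q(z,x)$ is $1$-Lipschitz.

The first lemma is the classical spectral gap of non-amenable walks \cite{DG73,Gui80}.

\begin{lem}\label{gap}
There is $\kappa\in(0,1)$ such that, for all $n\geq0$ and all Borel sets $W,W'\subset\Hyp^d$ of finite volume,
\[
\E[\vol(w_nW\cap W')]\leq C\kappa^n\sqrt{\vol(W)\vol(W')}.
\]
Moreover $\Prob(r(w_n)\leq cn)\leq Ce^{-cn}$ for some $c>0$.
\end{lem}
\begin{proof}
Consider the contraction $Pf:=\E[f\circ\gamma_1^{-1}]$ of the complex space $L^2(\Hyp^d)$. For the first claim it suffices to show that its spectral radius is less than $1$. Otherwise $P$ has an approximate eigenvalue $\lambda$ of modulus $1$, so there are unit vectors $f_k$ with
\[
\E\Vert f_k\circ\gamma_1^{-1}-\lambda f_k\Vert_2^2=2-2\,\mathrm{Re}\,(Pf_k,\lambda f_k)\longrightarrow0.
\]
The probability measures $\eta_k:=|f_k|^2\vol$ then satisfy $\E\Vert\gamma_1\eta_k-\eta_k\Vert_{TV}\to0$. Any weak limit point of $(\eta_k)$ on $\Hb$ is almost surely preserved by $\gamma_1$, a contradiction.

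For the second claim take for $W$ and $W'$ the balls centered at $o$ of radii $1$ and $cn+1$. If $r(w_n)\leq cn$ then $w_nW\subset W'$. This event thus has probability at most $C\kappa^ne^{(d-1)cn/2}$, and we choose $c$ small.
\end{proof}

Spectral gaps are a known source of non-concentration estimates, see \cite[Section 3]{HdS}. The point of the next one is that it is uniform in the scale $L$.

\begin{lem}\label{tube}
For all $x,y\in\Hb$, $n\geq0$ and $L\geq1$,
\[
\Prob\big(r(w_n)\leq L,\ \gp x{w_ny}o\geq10L\big)\leq C\kappa^n.
\]
\end{lem}
\begin{proof}
Let $\zeta_x$ be a unit speed geodesic ray from $o$ through $x$. Let $W$ be the $1$-neighborhood of $\zeta_y([3L,4L])$ and $W'$ the $3$-neighborhood of $\zeta_x([0,6L])$. Both volumes lie between $cL$ and $CL$. By Lemma \ref{gap} it is enough to check that $gW\subset W'$ whenever $r(g)\leq L$ and $\gp x{gy}o\geq10L$.

By \eqref{G2}, either $y\in\Sph$ or $r(y)\geq9L-1$. So for $s\in[3L,4L]$ the point $g\zeta_y(s)$ lies on the side $[go,gy]$ of the triangle $(o,go,gy)$. It is at distance at least $2L$ from the side $[o,go]$. Triangles of $\Hb$ are $1$-thin, so it is within distance $1$ of a point $\zeta_{gy}(s')$, and $s'\leq5L+1\leq6L$. By \eqref{G1} the angle $\vartheta$ between $\zeta_x$ and $\zeta_{gy}$ satisfies $\sin(\vartheta/2)\leq e^{-10L}$. Hence
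\[
\sinh\tfrac12\rho\big(\zeta_x(s'),\zeta_{gy}(s')\big)=\sinh(s')\sin(\vartheta/2)\leq e^{-4L},
\]
and $g\zeta_y(s)$ is within distance $2$ of $\zeta_x(s')$.
\end{proof}

\begin{lem}\label{furst}
Almost surely $p_n$ converges to a point $\ell\in\Sph$ as $n\to+\infty$, and to a point $\ell^-\in\Sph$ as $n\to-\infty$. Moreover $\sup_{x\in\Hb}\Prob(\gp x\ell o>A)\to0$ as $A\to\infty$, and likewise for $\ell^-$.
\end{lem}
\begin{proof}
We follow Furstenberg's martingale argument \cite{Fur63}. By compactness there is a probability measure $\eta$ on $\Sph$ with $\E[\gamma_1\eta]=\eta$. By Lemma \ref{tube},
\[
\sup_x\eta\{y:\gp xyo\geq10L\}\leq C\kappa^n+\Prob(r(w_n)>L).
\]
Letting $L$ and then $n$ go to infinity, we see that the left side tends to $0$. In particular $\eta$ has no atom.

The martingale $w_n\eta$ converges weakly almost surely, and $r(w_n)\to\infty$ by Lemma \ref{gap}. Suppose that $p_n\to\ell$ along a subsequence. By the decomposition $w_n\in Ke^{r(w_n)V_1}K$, along a further subsequence $w_ny\to\ell$ for all $y\in\Sph$ but one. So the limit of $w_n\eta$ is the Dirac mass at $\ell$. Therefore $p_n$ has a single limit point, and its law is $\eta$.
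\end{proof}

We represent $\ell$ by the vector $e_0+\theta_\infty$, where $\theta_\infty$ is a unit vector of $\R^d$. As a point of $\Sph$, $w_j^{-1}\ell$ depends only on $(\gamma_i)_{i>j}$ and has the law of $\ell$.

\subsection{Backtracking and progress}\label{back}

Define
\[
B_j:=-\log q(p_j,\ell),\qquad\Lambda_j:=\sup_{i\leq j}\gp{p_i}\ell{p_j},\qquad\Delta_n:=\max_{0\leq j\leq n}\Lambda_j.
\]
The sequence $(\Lambda_j)$ is stationary, and \eqref{G3} gives
\begin{equation}\label{align}
\rho(p_i,p_j)-2\Lambda_j\leq B_j-B_i\leq\rho(p_i,p_j)\qquad(i\leq j).
\end{equation}
As in Erickson's work on real walks with no mean \cite{Eri73}, moments are replaced by truncated moments:
\[
m(y):=\E\min\big(r(\gamma_1),y\big),\qquad\psi(y):=\E\min\big(1,r(\gamma_1)^2/y^2\big).
\]

\begin{prop}\label{deviation}
\begin{enumerate}[i)]
\item There is $A_0$ such that, for all $x\in\Sph$ and $y\geq0$,
\[
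\Prob\Big(\sup_{i\leq0}\gp{p_i}xo>y+A_0\Big)\leq2\,\Prob\big(\gp{\ell^-}xo>y\big).
\]
\item For $y\geq1$ we have $\Prob(\Lambda_0>y)\leq C\psi(y)^2$.
\item If the law of $\gamma_1$ is invariant under conjugation by $K$, then $\Prob(\Lambda_0>y)\leq Ce^{-(d-1)y}$.
\end{enumerate}
\end{prop}
\begin{proof}
$i)$ By Lemma \ref{furst}, choose $A$ with $\Prob(\gp z{\ell^-}o\leq A)\geq1/2$ for all $z$, and let $A_0:=A+\log2$. Stop the backward walk at the first index $i$ with $\gp{p_i}xo>y+A_0$. By the strong Markov property, $\gp o{\ell^-}{p_i}\leq A$ with conditional probability at least $1/2$. In that case two applications of \eqref{G2} give
\[
\gp{p_i}{\ell^-}o\geq\log(2\cosh r(p_i))-A\geq\gp{p_i}xo-A>y+\log2.
\]
By \eqref{G1}, both $x$ and $\ell^-$ are at Euclidean distance less than $e^{-y}$ from $\bar p_i$ in the ball. Hence $\gp{\ell^-}xo>y$.

$ii)$ Set $D:=\gp{\ell^-}\ell o$. Since $\ell$ is independent of the backward walk, $i)$ gives
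\begin{equation}\label{LD}
\Prob(\Lambda_0>y+A_0)\leq2\,\Prob(D>y).
\end{equation}
Fix $L\geq1$. Let $\tau$ be the first $k\geq1$ with $r(\gamma_k)>L/(2k^2)$, and let $\tau'$ be the first $k\geq1$ with $r(\gamma_{1-k})>L/(2k^2)$. If $\tau>n$ then $r(w_n)\leq L$. Condition on all the steps other than $\gamma_1,\dots,\gamma_n$, and apply Lemma \ref{tube} to the points $\ell^-$ and $w_n^{-1}\ell$. We find that $\{\tau>n,\ D\geq10L\}$ has conditional probability at most $C\kappa^n$. In particular $\tau$, and likewise $\tau'$, is almost surely finite on $\{D\geq10L\}$. Taking $n=k-1$ we get
\begin{align*}
\Prob(D\geq10L,\ \tau=k,\ \tau'=k')&\leq C\kappa^{k}\,\Prob\Big(r(\gamma_1)>\frac L{2k^2}\Big)\Prob\Big(r(\gamma_1)>\frac L{2k'^2}\Big)\\
&\leq C\kappa^k(kk')^4\psi(L)^2.
\end{align*}
By symmetry $\kappa^k$ may be replaced by $\kappa^{\max(k,k')}$. Summing over $k$ and $k'$ gives $\Prob(D\geq10L)\leq C\psi(L)^2$. For large $y$ we conclude by \eqref{LD}, with $L=y/20$ and $\psi(y/20)\leq400\psi(y)$. For bounded $y$ we enlarge $C$.

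$iii)$ Here $\ell$ and $\ell^-$ are independent and uniform on $\Sph$. The claim follows from \eqref{G1} and \eqref{LD}.
\end{proof}

We turn to lower bounds. Since the increments of $B_j$ need not have a mean, we work with the running maximum. Set
\[
B_j^*:=\sup_{i\leq j}B_i,\qquad F_j:=B_j^*-B_{j-1}^*=(B_j-B_{j-1}^*)^+.
\]
By \eqref{align},
\begin{equation}\label{max}
0\leq B_j^*-B_j\leq2\Lambda_j,\qquad0\leq F_j\leq r(\gamma_j).
\end{equation}
The sequence $(F_j)$ is stationary and ergodic, because $F_j$ is a fixed function of $(\gamma_{j+i})_{i\in\Z}$. It is not identically zero, because $B_n\geq r(w_n)-2\Lambda_n$ tends to infinity in probability. By Birkhoff's theorem, almost surely
\begin{equation}\label{birk}
B_n^*/n\longrightarrow\E[F_1]\in(0,+\infty].
\end{equation}

\begin{lem}\label{block}
There are $C_1,c_2>0$ such that, for all large $y$ and $u:=\lceil C_1y/m(y)\rceil$,
\[
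\Prob(r(w_u)\geq5y)\geq c_2.
\]
\end{lem}
\begin{proof}
By \eqref{G3} and \eqref{max},
\[
F_1\geq r(\gamma_1)-2\gp{\gamma_1^{-1}o}{\gamma_1^{-1}\ell}o-2\Lambda_0.
\]
By Lemma \ref{furst} and Proposition \ref{deviation} $i)$, there is $A$ such that, conditionally on $\gamma_1$, this Gromov product and $\Lambda_0$ are both at most $A$ with probability at least $1/2$. So $\E\min(F_1,y)\geq(m(y)-4A)/2$. For $y\geq1$ this expectation is also at least $\E\min(F_1,1)>0$. Hence there is $c_1\in(0,1]$ with $\E\min(F_1,y)\geq c_1m(y)$ for all $y\geq1$.

Take $C_1:=12/c_1$ and $Z:=\sum_{j=1}^u\min(F_j,y)$. Then $\E Z\geq c_1um(y)\geq12y$. Since $Z$ is at most the sum of the independent variables $\min(r(\gamma_j),y)$,
\[
\E[Z^2]\leq(um(y))^2+uy\,m(y)\leq2(um(y))^2.
\]
The Paley--Zygmund inequality gives $\Prob(Z\geq6y)\geq c_1^2/8$. Finally $r(w_u)\geq B_u\geq Z-2\Lambda_u$, and $\Prob(2\Lambda_u>y)=\Prob(2\Lambda_0>y)$ tends to $0$.
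\end{proof}

We can now prove the main estimate.

\begin{prop}\label{walk}
Let $\omega$ satisfy \eqref{test}. There are $c>0$ and deterministic numbers $v_n\geq c$ such that almost surely, for every large enough power of two $n$,
\begin{align}
\Delta_n&\leq v_n\sqrt n\;\omega\big(\log\log(n^{2/3})\big),\label{W1}\\
B_j-B_i&\geq c\,n\,v_n\qquad\text{whenever }0\leq i\leq j\leq n\text{ and }j-i\geq n/16.\label{W2}
\end{align}
\end{prop}
\begin{proof}
Set $N_k:=\exp((3/2)^k)$ and $\omega_k:=\min(k,\omega(\log\log N_{k-1}))$. By \eqref{test}, $\sum_k\omega_k^{-2}<\infty$. The function $m(y)/y$ is positive, continuous and nonincreasing, and it tends to $0$. So for large $k$ we can choose $L_k$ with
\[
L_k=N_k^{7/8}\,m(L_k),
\]
and $L_k\to\infty$. Let $I_k$ be the set of powers of two in $[N_k,N_{k+1})$. For $n\in I_k$ set
\[
v_n:=m(L_k),\qquad y_n:=\omega_k\sqrt n\,m(L_k).
\]
Since $\omega_k\sqrt n\leq kN_k^{3/4}$, we have $y_n\leq L_k$ for large $k$.

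The numbers $(y_n)_{n\in I_k}$ form a geometric progression of ratio $\sqrt2$, bounded by $L_k$. For any $r\geq0$, summing separately the terms with $y_n\leq r$ and those with $y_n>r$, we get
\[
\sum_{n\in I_k}\min(y_n,r^2/y_n)\leq C\min(r,L_k).
\]
Put $r=r(\gamma_1)$ and take expectations. This yields $\sum_{n\in I_k}y_n\psi(y_n)\leq Cm(L_k)$. By Proposition \ref{deviation} $ii)$,
\[
\sum_{n\in I_k}\Prob(\Delta_n>y_n)\leq C\sum_{n\in I_k}n\,\psi(y_n)^2
=\frac C{\omega_k^2}\sum_{n\in I_k}\Big(\frac{y_n\psi(y_n)}{m(L_k)}\Big)^2\leq\frac C{\omega_k^2}.
\]
By the Borel--Cantelli lemma, $\Delta_n\leq y_n$ for all large powers of two. This proves \eqref{W1}, because $N_{k-1}\leq n^{2/3}$.

For $n\in I_k$, cut $[0,n]$ into $32$ equal parts. In each part take $\lfloor n/(32u)\rfloor$ consecutive blocks $[a,a+u]$ of length $u:=\lceil C_1N_k^{7/8}\rceil$. There are at least $cn^{1/8}$ of them. Call a block \emph{good} if $\rho(p_a,p_{a+u})\geq5L_k$. These events are independent, and by Lemma \ref{block} each has probability at least $c_2$. By Hoeffding's inequality and the Borel--Cantelli lemma, for large $n$ every part contains at least $cnN_k^{-7/8}$ good blocks.

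On a good block, \eqref{align} and \eqref{max} give
\[
B^*_{a+u}-B^*_a\geq5L_k-4\Delta_n\geq L_k.
\]
An interval $[i,j]$ as in \eqref{W2} contains one of the parts, and $B^*$ is nondecreasing. So $B_j^*-B_i^*\geq cnN_k^{-7/8}L_k=cnv_n$. Therefore $B_j-B_i\geq cnv_n-2y_n$, and $y_n=o(nv_n)$.
\end{proof}

\subsection{Asymptotic behavior of the linear part}

From now on $\tilde g_t$ is a non-elementary time-like L\'evy process. We apply the above to its skeleton, completed by independent steps of index $j\leq0$. Set
\[
\beta_t:=-\log q(\dot\xi_t,\ell),\qquad E_t:=\Delta_{J(2t)}+\log t.
\]
All our error terms will be $O(E_t)$.

\begin{prop}\label{convg}
Almost surely the following holds as $t\to\infty$.
\begin{enumerate}[i)]
\item For large $t$ and $0\leq s\leq s'\leq2t$, we have $\beta_{s'}-\beta_s\geq\rho(\dot\xi_s,\dot\xi_{s'})-2E_t$. In particular $r_s-2E_t\leq\beta_s\leq r_s$.
\item $E_t=o(\beta_t-\beta_{t/2})$ and $E_t=o(r_t)$.
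\item $E_t=O(\eps_t)$. If $\E[\sup_{s\leq1}\sqrt{r_s}]<\infty$, then also $E_t=o(t)$.
\item $r_t/t\to\alpha:=\E[F_1]/\E[T_1]\in(0,+\infty]$, and $\dot\xi_t\to\ell$ in $\Hb$.
\end{enumerate}
\end{prop}
\begin{proof}
Point $i)$ follows from \eqref{skeleton} and \eqref{align} as soon as $\log t\geq2$.

Let $n$ be the least power of two with $n\geq J(2t)$. By \eqref{skeleton}, $n\asymp t$ and $J(t)-J(t/2)\geq n/16$ for large $t$. Proposition \ref{walk} then gives
\begin{equation}\label{ratio}
E_t\leq C\,\frac{\omega(\log\log t)}{\sqrt t}\,(\beta_t-\beta_{t/2}).
\end{equation}
The choice $\omega(x)=1+x$ shows that $E_t=o(\beta_t-\beta_{t/2})$. By $i)$, $\beta_t-\beta_{t/2}\leq r_t+2E_t$, so $\beta_t-\beta_{t/2}\leq2r_t$ for large $t$. This proves $ii)$ and, with \eqref{ratio}, the general bound in $iii)$. For a Dudley process, $\Delta_n=O(\log n)$ by Proposition \ref{deviation} $iii)$ and the Borel--Cantelli lemma.

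Suppose that $\E[\sup_{s\leq1}\sqrt{r_s}]<\infty$. Then $b:=\E\sqrt{r(\gamma_1)}$ is finite by Lemma \ref{skel}. We have $\psi(y)\leq b/\sqrt y$ and $\int_0^\infty\psi(y)y^{-1/2}dy=8b/3$, so $\psi^2$ is integrable. By Proposition \ref{deviation} $ii)$, $\E\Lambda_0<\infty$. Hence $\Delta_n=o(n)$ and $E_t=o(t)$.

Finally $r_t=B^*_{J(t)}+O(E_t)$ by $i)$ and \eqref{max}. The limit of $r_t/t$ follows from $ii)$, \eqref{skeleton} and \eqref{birk}. Thus $\beta_t\to\infty$, and $q(\dot\xi_t,\ell)/\dot\xi_t^0=e^{-\beta_t}/\cosh r_t$ tends to $0$. This means that $\dot\xi_t\to\ell$.
\end{proof}

For Dudley processes the rapidity can be made explicit.

\begin{prop}\label{alpha}
For a Dudley process, $Y_t:=\log q(\dot\xi_t,e_0+e_1)$ is a real L\'evy process with $\E[e^{iuY_t}]=e^{t\Psi(u)}$, where
\[
\Psi(u)=\frac{\sigma^2}2\,iu\,(iu+d-1)+\int_0^\infty\Big(\int_{\Sph}(\cosh r+\theta^1\sinh r)^{iu}d\theta-1\Big)\nu(dr).
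\]
Almost surely $r_t=Y_t+O(1)$. Moreover
\[
\alpha=\frac{d-1}2\sigma^2+\int_0^\infty\Big(\int_{\Sph}\log(\cosh r+\theta^1\sinh r)\,d\theta\Big)\nu(dr),
\]
and $\alpha$ is finite if and only if \eqref{moment} holds.
\end{prop}
\begin{proof}
Write $g_t^{-1}(e_0+e_1)=e^{Y_t}(e_0+\vartheta_t)$ with $|\vartheta_t|=1$. Then $Y_{t+s}-Y_t=\log q(g_t^{-1}g_{t+s}o,e_0+\vartheta_t)$. By isotropy this is independent of the past and distributed as $Y_s$. The function $f(g):=q(go,e_0+e_1)^{iu}$ has bounded left invariant derivatives. The identity $q(S(r,\theta)o,e_0+\vartheta)=\cosh r-\theta\cdot\vartheta\sinh r$ gives $\mathcal Lf=\Psi(u)f$, and It\^o's formula gives the characteristic function.

We have $Y_t=\log(2\cosh r_t)-2\gp{\dot\xi_t}{e_0+e_1}o$. The last term converges to a finite limit, since $\theta_\infty$ is uniform and so differs from $e_1$.

It remains to compute $\E Y_1$ and to apply the law of large numbers. Split $\nu$ at $r=1$. The part of $Y$ given by $\sigma$ and by $r\leq1$ has bounded jumps, and its mean is obtained by differentiating its exponent. The other part is a compound Poisson process with jumps $\log(\cosh r+\theta^1\sinh r)$. Such a jump lies between $r+\log\frac{1+\theta^1}2$ and $r$, and $\log(1+\theta^1)$ is integrable on $\Sph$. Both claims on $\alpha$ follow.
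\end{proof}

\begin{rmq}
The inner integral in the formula for $\alpha$ equals $2\log\cosh(r/2)$ for $d=2$ and $r\coth r-1$ for $d=3$. The latter is the expression in \cite[Proposition 2]{Tar13}. It is computed there with $\theta^1$ uniform on $[-1,1]$, which is the case only for $d=3$.
\end{rmq}

\subsection{Asymptotic behavior of the translation part}

Choose $k_\infty\in K$ with $k_\infty(e_0+e_1)=\ell$, and set
\[
\lambda_\infty:=\int_0^\infty e^{-\beta_s}ds,\qquad
\tilde g_\infty:=\Big(k_\infty,\ \frac{\lambda_\infty}2k_\infty(e_0-e_1)\Big),\qquad a_t:=e^{\beta_tV_1}.
\]

\begin{prop}\label{convxi}
Almost surely $\lambda_\infty<\infty$, and $\tilde g_t=\tilde g_\infty\,a_t\,\tilde h_t$ with $|\tilde h_t|=O(E_t)$.
\end{prop}

The proof uses the following properties of the distance.

\begin{lem}\label{dprop}
For every $\tilde g=(g,\xi)\in\G$,
\begin{enumerate}[i)]
\item $r(g)\leq|\tilde g|\leq r(g)+4\log(1+|\xi|)+C$,
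\item $|\xi|\leq2\exp\big((|\tilde g|+r(g))/2\big)$,
\item $\Vert\Ad(\tilde g^{\pm1})\Vert\leq e^{C|\tilde g|}$.
\end{enumerate}
\end{lem}
\begin{proof}
$i)$ The map $\tilde g\mapsto go$ is $1$-Lipschitz, which gives the lower bound. We have $|S(s,\theta)|\leq s$, so $|(g,0)|\leq r(g)+C$. Write $\xi=c_+(e_0+\theta)+c_-(e_0-\theta)$ with $|\theta|=1$ and $|c_\pm|\leq|\xi|$, and let $s:=\log(1+|\xi|)$. The translation by $c_\pm(e_0\pm\theta)$ is the conjugate by $S(s,\pm\theta)$ of a translation of length at most $\sqrt2$. So $|(\Id,\xi)|\leq4s+2\sqrt2$.

$ii)$ Let $(g(s),\xi(s))$ be a unit speed minimizing path from $\Id$ to $\tilde g$. Then $|\xi'(s)|\leq e^{r(g(s))}$ and $r(g(s))\leq\min(s,\,r(g)+|\tilde g|-s)$. Integrate in $s$.

$iii)$ Apply Gronwall's lemma along the same path.
\end{proof}

\begin{proof}[Proof of Proposition \ref{convxi}]
Let $t$ be large. By Proposition \ref{convg}, $\beta_s-\beta_t\geq-2E_t$ for $t\leq s\leq2t$. For $s\geq2t$ it gives
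\[
\beta_s-\beta_t\geq\beta_s-\beta_{s/2}-2E_s\geq2E_s\geq2\log s.
\]
Hence $\lambda_\infty$ is finite and
\begin{equation}\label{minus}
e^{\beta_t}\int_t^\infty e^{-\beta_s}ds\leq te^{2E_t}+1.
\end{equation}

Write $k_\infty^{-1}\dot\xi_s=z_s^+(e_0+e_1)+z_s^-(e_0-e_1)+z_s^\perp$ with $z_s^\perp\in\mathrm{Vect}(e_2,\dots,e_d)$. Then
\begin{equation}\label{coord}
2z_s^-=e^{-\beta_s},\qquad z_s^++z_s^-=\cosh r_s,\qquad|z_s^\perp|^2=4z_s^+z_s^--1.
\end{equation}
For $s\leq t$, Proposition \ref{convg} $i)$ therefore yields
\begin{equation}\label{plus}
0<z_s^+\leq e^{\beta_s+2E_t}\leq e^{\beta_t+4E_t},\qquad|z_s^\perp|^2\leq2e^{2E_t}.
\end{equation}
Let $(h_t,\eta_t):=\tilde h_t=a_t^{-1}\tilde g_\infty^{-1}\tilde g_t$. Since $a_t(e_0\pm e_1)=e^{\pm\beta_t}(e_0\pm e_1)$, we have $\cosh r(h_t)=e^{-\beta_t}z_t^++1/2$ and
\[
\eta_t=\Big(e^{-\beta_t}\int_0^tz_s^+ds\Big)(e_0+e_1)-\Big(\frac{e^{\beta_t}}2\int_t^\infty e^{-\beta_s}ds\Big)(e_0-e_1)+\int_0^tz_s^\perp ds.
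\]
By \eqref{minus} and \eqref{plus}, $r(h_t)=O(E_t)$ and $|\eta_t|\leq Cte^{4E_t}\leq Ce^{5E_t}$. We conclude by Lemma \ref{dprop} $i)$.
\end{proof}

Geometrically, $q(\xi_t,\ell)$ increases to $\lambda_\infty$. So $\xi_t$ is asymptotic to the light-like hyperplane
\[
\mathcal H_\infty:=\{\xi:q(\xi,\ell)=\lambda_\infty\}.
\]
It is the image under $\tilde g_\infty$ of $\mathcal H:=\{\xi:q(\xi,e_0+e_1)=0\}$.

\section{Lyapunov spectrum and stable manifolds}\label{LyapSpec}

\subsection{Lyapunov spectrum}

The algebra $\Lie(\G)$ is the direct sum of the eigenspaces $\U^-$, $\U^0$, $\U^+$ of $\mathrm{ad}(V_1)$ for the eigenvalues $-1$, $0$, $1$. We have
\[
\U^\pm=\{X\in\Lie(G):[V_1,X]=\pm X\}\times\R(e_0\pm e_1).
\]
These two spaces are abelian subalgebras of dimension $d$, normalized by $\U^0$. As in \cite{Tar13}, set
\[
V_\infty^-:=\Ad(\tilde g_\infty)\U^+,\qquad V_\infty^0:=\Ad(\tilde g_\infty)(\U^0\oplus\U^+).
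\]

\begin{proof}[Proof of Theorem \ref{Lyap}]
The metric is left invariant, so $\Vert d\varphi_t(\Id)\X\Vert=\Vert\Ad(\tilde g_t^{-1})\X\Vert$. Let $\X^-,\X^0,\X^+$ be the components of $\Ad(\tilde g_\infty^{-1})\X$ in the three eigenspaces. Then
\[
\Ad(\tilde g_t^{-1})\X=\Ad(\tilde h_t^{-1})\big(e^{\beta_t}\X^-+\X^0+e^{-\beta_t}\X^+\big).
\]
By Proposition \ref{convxi} and Lemma \ref{dprop} $iii)$, the map $\Ad(\tilde h_t^{-1})$ changes the logarithm of the norm by $O(E_t)$. Moreover $\beta_t=r_t+O(E_t)$ tends to infinity. So $\log\Vert d\varphi_t(\Id)\X\Vert$ equals, up to $O(E_t)$, the value $r_t$ if $\X^-\neq0$, the value $0$ if $\X^-=0\neq\X^0$, and the value $-r_t$ otherwise. All the assertions now follow from Proposition \ref{convg}.
\end{proof}

\begin{rmq}
For a Dudley process we get $\log\Vert d\varphi_t(\Id)\Vert=Y_t+O(\log t)$. So the flow satisfies the central limit theorem, the law of the iterated logarithm or a stable limit theorem whenever the real L\'evy process $Y_t$ does.
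\end{rmq}

\subsection{Stable manifolds}

Let $\mathcal P$ be the stabilizer of $\mathcal H$ in $\G$, so that $\mathcal V_\infty^0=\tilde g_\infty\mathcal P\tilde g_\infty^{-1}$. An element $(y,v)$ belongs to $\mathcal P$ exactly when $v\in\mathcal H$ and $y$ preserves the line $\R(e_0+e_1)$. By the Langlands decomposition, such a $y$ can be written $ke^{sV_1}e^X$, where $k\in K$ fixes $e_1$ and $[V_1,X]=X$. It follows that $\mathcal P=\mathcal Z\exp(\U^+)$, where
\[
\mathcal Z:=\big\{(ke^{sV_1},v):k\in K,\ ke_1=e_1,\ s\in\R,\ v\in\mathrm{Vect}(e_2,\dots,e_d)\big\}.
\]
The elements of $\mathcal Z$ commute with $a_t$. The next lemma is a variant of an argument in \cite[Section 4.2]{Tar13}.

\begin{lem}\label{conj}
If $\tilde z\in\mathcal Z\setminus\{\Id\}$, then the conjugacy class of $\tilde z$ in $\G$ stays at positive distance from $\Id$.
\end{lem}
\begin{proof}
The linear part of $\tilde z$ is diagonalizable over $\mathbb C$. If it is not the identity, its characteristic polynomial differs from that of the identity, and this polynomial is a continuous conjugacy invariant. Otherwise $\tilde z=(\Id,v)$ with $q(v,v)<0$. Its conjugates are the translations $(\Id,gv)$, and $|gv|^2\geq-q(v,v)$.
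\end{proof}

\begin{proof}[Proof of Theorem \ref{stable}]
Set $\tilde y=(y,v):=\tilde g_\infty^{-1}\tilde g^{-1}\tilde g'\tilde g_\infty$ and $\tilde y_t:=a_t^{-1}\tilde ya_t=(a_t^{-1}ya_t,a_t^{-1}v)$. By left invariance and Proposition \ref{convxi},
\begin{equation}\label{delta}
\delta_t=|\tilde h_t^{-1}\tilde y_t\tilde h_t|=|\tilde y_t|+O(E_t).
\end{equation}

\noindent\textbf{First case: $\tilde y=\exp\X$ with $\X\in\U^+\setminus\{0\}$.} Then $\delta_t=|\exp\X_t|$, where $\X_t:=e^{-\beta_t}\Ad(\tilde h_t^{-1})\X$. As above, $\log\Vert\X_t\Vert=-r_t+O(E_t)$, which tends to $-\infty$. Hence $\delta_t\sim\Vert\X_t\Vert$, and the claim follows.

\medskip
\noindent\textbf{Second case: $\tilde y=\tilde z\exp\X$ with $\tilde z\in\mathcal Z\setminus\{\Id\}$ and $\X\in\U^+$.} Then $\tilde y_t\to\tilde z$, so $\delta_t=O(E_t)$ by \eqref{delta}. Moreover $\tilde h_t^{-1}\tilde y_t\tilde h_t=(\tilde h_t^{-1}\tilde z\tilde h_t)\exp\X_t$ and $\X_t\to0$. Lemma \ref{conj} gives $\liminf\delta_t>0$.

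\medskip
\noindent\textbf{Third case: $\tilde y\notin\mathcal P$.} We have $|\tilde y_t|\leq2\beta_t+|\tilde y|$ for large $t$. By \eqref{delta} it remains to show that $|\tilde y_t|\geq2\beta_t-O(1)$. Suppose that $y$ does not preserve the line $\R(e_0+e_1)$. Expand $a_to$ on $e_0\pm e_1$. Since $q$ is nonnegative on pairs of vectors of the future cone,
\[
\cosh r(a_t^{-1}ya_t)=q(ya_to,a_to)\geq\tfrac14e^{2\beta_t}q\big(y(e_0+e_1),e_0+e_1\big).
\]
The last factor is positive, and we conclude by Lemma \ref{dprop} $i)$. If $y$ preserves the line, then $a_t^{-1}ya_t$ is bounded and $v\notin\mathcal H$. So $|a_t^{-1}v|\geq ce^{\beta_t}$, and we conclude by Lemma \ref{dprop} $ii)$.
\end{proof}

\subsection{Sharpness of the error terms}

For $2\leq i\leq d$ the vector $\X_i:=(0,k_\infty e_i)$ lies in $V_\infty^0\setminus V_\infty^-$, and
\[
\Vert d\varphi_t(\Id)\X_i\Vert^2=|g_t^{-1}k_\infty e_i|^2=1+2q(\dot\xi_t,k_\infty e_i)^2.
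\]
The sum of these squares is $d-1+2|z_t^\perp|^2$. Let $D_t:=\gp o\ell{\dot\xi_t}$, so that $e^{2D_t}=2e^{-\beta_t}\cosh r_t$. By \eqref{coord}, $|z_t^\perp|^2=e^{2D_t}-e^{-2\beta_t}-1$. Hence
\begin{equation}\label{neutral}
\max_{2\leq i\leq d}\log\Vert d\varphi_t(\Id)\X_i\Vert=D_t+O(1).
\end{equation}
So it suffices to bound $D_t$ from below along a sequence of times.

\begin{proof}[Proof of Theorem \ref{sharp} a)]
We observe the skeleton from its position at step $j^2$. Set
\[
x_j:=w_{j^2}^{-1}o,\qquad x_j':=w_{j^2}^{-1}p_{(j+1)^2},\qquad\ell_j:=w_{j^2}^{-1}\ell.
\]
By Lemma \ref{gap} and the Borel--Cantelli lemma, $r(x_j)$ and $r(x_j')$ are at least $cj$ for large $j$. By \eqref{G2}, $\gp{x_j'}{\ell_j}o\geq r(x_j')-\Lambda_{(j+1)^2}\geq cj-O(\log j)$. So the angle at $o$ between $x_j'$ and $\ell_j$ is exponentially small in $j$.

The point $x_j'$ is independent of $\gamma_1,\dots,\gamma_{j^2}$ and has a $K$-invariant law. Given these steps, if $j$ is large and $x_j\neq o$, the angle between $x_j$ and $x_j'$ is at most $j^{-1/(d-1)}$ with probability at least $c/j$. By the conditional Borel--Cantelli lemma this happens infinitely often, almost surely. For such $j$ we have $1-\bar x_j\cdot\bar\ell_j\leq Cj^{-2/(d-1)}$. At time $t=T_{j^2}\asymp j^2$, \eqref{G1} gives
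\[
D_t=\gp{x_j}{\ell_j}o\geq\frac{\log t}{2(d-1)}-O(1).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{sharp} b)]
Let $y_i:=4^{3^i}$ for $i\geq1$. Let $\mu$ be the probability measure which gives mass $y_i^{-1/2}$ to each of the boosts $e^{\pm y_iV_1}$, and the remaining mass to $e^{V_2}$. Let $g_t$ be the compound Poisson process of rate $1$ with jump law $\mu$. A probability measure invariant under a boost is carried by its two fixed points, so the process is non-elementary. For $0<p<1/2$,
\[
\E\Big[\sup_{s\leq1}r_s^p\Big]\leq1+2\sum_iy_i^{p-1/2}<\infty.
\]
In this proof $(w_j)$ is the jump chain of $g_t$. It is a non-elementary walk, and its limit point is $\ell$.

Suppose that $\omega$ violates \eqref{test}, and set $\omega_i:=\omega(\log\log y_i)$. Then $\sum_i\omega_i^{-2}=\infty$. The numbers $s_i:=\omega_i^{-2}/\sum_{k\leq i}\omega_k^{-2}$ satisfy $\sum_is_i=\infty$ and $s_i\omega_i^2\to0$. We keep only the large indices $i$ with $s_i\geq i^{-2}$, and their sum still diverges.

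Fix such an $i$, and write $y:=y_i$ and $n:=\lceil s_iy\rceil$, so that $\sqrt y\leq n\leq y/4$. For $n<j\leq2n$ let
\[
\mathcal A_j:=\{\gamma_j=e^{yV_1},\ \gamma_{j+1}=e^{-yV_1}\},
\]
which has probability $1/y$. Let $\mathcal B_j$ be the event that
\[
\gp{w_{j-1}^{-1}o}{e_0+e_1}o\leq A,\qquad\gp{w_{j+1}^{-1}\ell}{e_0+e_1}o\leq A,\qquad r(w_{j-1})\leq100\,n\sqrt y.
\]
It is independent of $\mathcal A_j$. By Proposition \ref{deviation} $i)$ and Lemma \ref{furst}, we can fix $A$, independent of $i$ and $j$, so that each of the first two conditions fails with probability at most $1/8$. Among the first $2n$ steps, one of length greater than $y$ occurs with probability $O(y^{-1/2})$. The other steps have total expected length at most $10n\sqrt y$. By Markov's inequality, $\Prob(\mathcal B_j)\geq1/2$.

Let $\mathcal E_i:=\bigcup_{n<j\leq2n}(\mathcal A_j\cap\mathcal B_j)$. Since $\Prob(\mathcal A_j\cap\mathcal A_{j'})\leq y^{-2}$ for $j\neq j'$,
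\[
\Prob(\mathcal E_i)\geq\frac n{2y}-\frac{n^2}{2y^2}\geq\frac n{4y}\geq\frac{s_i}4.
\]
Moreover $\mathcal E_i$ is contained in $\bigcup_j\mathcal A_j$, which has probability at most $n/y$. For different $i$ these unions involve disjoint sets of steps, so they are independent. Thus $\sum_i\Prob(\mathcal E_i)=\infty$ and $\Prob(\mathcal E_i\cap\mathcal E_{i'})\leq16\,\Prob(\mathcal E_i)\Prob(\mathcal E_{i'})$ for $i\neq i'$. Under these two conditions the Kochen--Stone lemma \cite{KS64} says that infinitely many $\mathcal E_i$ occur with probability at least $1/16$.

On $\mathcal A_j\cap\mathcal B_j$ we have $w_{j+1}=w_{j-1}$. Represent $w_{j-1}^{-1}o$ and $w_{j+1}^{-1}\ell$ by vectors $x$ and $x'$ with time coordinate $1$, and let $z:=e^{yV_1}o$. By \eqref{G1},
\[
q(x,z)\geq\tfrac12e^yq(x,e_0+e_1)\geq e^{y-2A},
\]
and the same bound holds for $x'$. Also $q(x,x')\leq2$. So at the time $t$ of the $j$-th jump,
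\[
D_t=\gp x{x'}z\geq y-2A,\qquad r_t\leq100\,n\sqrt y+y\leq101\,n\sqrt y.
\]
Almost surely $n/2\leq t\leq3n\leq y$ for large $i$. Therefore
\[
\frac{\sqrt t\,D_t}{\omega(\log\log t)\,r_t}\geq\frac c{\omega_i}\sqrt{\frac yn}\geq\frac c{\omega_i\sqrt{s_i}},\qquad\frac{D_t}t\geq\frac c{s_i}.
\]
Both bounds tend to infinity with $i$, and \eqref{neutral} ends the proof.
\end{proof}

\end{document}
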